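\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Growth rates and Perron numbers]{A short proof that growth rates of hyperbolic Coxeter groups are Perron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parry and Yukita proved that the reflection group of a finite-volume Coxeter polyhedron in hyperbolic $3$-space has a Perron number as its growth rate. We give a short proof which computes no growth function and needs no classification of polyhedra or of their vertices. It works unchanged in every dimension $n\geq3$.
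\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a \textit{Coxeter polyhedron} in hyperbolic $n$-space $\HH^n$, that is, a convex polyhedron of finite volume, compact or not, whose dihedral angles are integer submultiples of $\pi$. Write $S$ for the set of reflections in its facets and $\Gamma$ for the group they generate. We refer to $\Gamma$ as an \textit{$n$-dimensional hyperbolic Coxeter group}. If $a_k$ counts the elements of word length $k$ with respect to $S$, then $f_S(t)=\sum_{k\ge0}a_kt^k$ is the \textit{growth series} and $\tau=\limsup_k\sqrt[k]{a_k}$ is the \textit{growth rate}. It is classical that $\tau$ is an algebraic integer and that $\tau>1$ (\cite{St,dlH}; see also Remark \ref{rem:basic}). Such a number is a \textit{Perron number} when it strictly exceeds the absolute value of each of its other conjugates.

For $n=3$ the Perron property was established in three steps. Parry \cite{Pa} treated compact polyhedra. Yukita treated the non-compact ones, first when all dihedral angles are at least $\frac{\pi}{6}$ \cite{Y1}, and then in the remaining cases \cite{Y2}. Each step computes $f_S(t)$ from Steinberg's formula and the list of vertex stabilizers. The last step also uses Andreev's theorem, Kolpakov's deformations \cite{K}, and a separate study of polyhedra with five or six facets. We replace all three steps by one argument, which proves the following.

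\begin{Thm}\label{A}
For every $n\geq3$, the growth rate of an $n$-dimensional hyperbolic Coxeter group is a Perron number.
\end{Thm}

The case $n=3$ is the main theorem of \cite{Y2}.

\begin{Thm}[Parry, Yukita]\label{B}
Every Coxeter polyhedron of finite volume in $\HH^3$ has a Perron number as its growth rate.
\end{Thm}

The case $n=2$ is covered by the work of Floyd \cite{F} and Parry \cite{Pa}. Theorem \ref{A} therefore confirms in all dimensions the Perron property conjectured by Kellerhals and Perren \cite{KP}; for $n\geq4$ we know of only partial earlier results (see \cite{KP,KT,BY}). The conjecture in \cite{KP} also predicts the position of the other poles of $f_S(t)$, which we do not address.

The closest earlier work in method is that of Kolpakov and Talambutsa \cite{KT}. They obtain the Perron property by applying the Perron--Frobenius theorem to the automata of Brink and Howlett \cite{BH}, for Coxeter groups whose diagram has a spanning tree labelled by $\infty$. We take this strategy from them. Also, Gilch, M\"uller and Parkinson \cite{GMP} proved that the recurrent cone types of a Fuchsian Coxeter system form a strongly connected graph. Our proof adds two observations. First, the classical ping-pong argument with two reflections controls the automaton of all reduced words, without any hypothesis on the diagram. Second, this automaton counts group elements once its edges are suitably weighted, so no normal form has to be followed.

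Section 2 recalls basic facts on reflection groups and constructs the automaton. Section 3 shows that its recurrent part is strongly connected and aperiodic, and deduces Theorem \ref{A}.

\section{Preliminaries}

From now on $n\geq3$. We use the Klein model, in which $\HH^n$ is the open unit ball $B\subset\R^n$ and hyperplanes are affine. We place the origin $o$ in the interior of $P$. Word length is denoted by $\ell$.

\begin{defi}[wall, chamber, cap]
A \textit{wall} is the mirror of a reflection in $\Gamma$, and $H_s$ is the wall of $s\in S$. The \textit{chambers} are the polyhedra $wP$ with $w\in\Gamma$. The affine span of a wall $H$ bounds two open half-spaces $H^+\ni o$ and $H^-$ of $\R^n$. The \textit{cap} of $H$ is $C(H)=H^-\cap B$. For $w\in\Gamma$ we put
\[
N(w)=\{H : wo\in C(H)\},
\]
the set of walls separating $o$ from $wo$.
\end{defi}

We need three textbook facts (see \cite{V,D}).

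\begin{itemize}
\item[(F1)] The walls are locally finite in $\HH^n$ and cut it into the chambers, which $\Gamma$ permutes simply transitively. Exactly $\ell(u^{-1}w)$ walls separate $uo$ from $wo$.
\item[(F2)] In dimension at least $2$, a hyperbolic polyhedron has finite volume if and only if it is the convex hull of finitely many ordinary or ideal points.
\item[(F3)] Put an ideal vertex of $P$ at $\infty$ in the upper half-space model. For some $\rho>0$, the part of $P$ at height at least $\rho$ is $\Delta\times[\rho,\infty)$, where $\Delta$ is a compact Euclidean Coxeter polyhedron. The mirrors of the reflection group of $\Delta$ fall into finitely many parallel classes.
\end{itemize}

By (F1), $\ell(uw)$ is the size of the symmetric difference of $N(u^{-1})$ and $N(w)$. Hence
\begin{equation}\label{add}
\ell(uw)=\ell(u)+\ell(w)\iff N(u^{-1})\cap N(w)=\emptyset .
\end{equation}
Since $N(s)=\{H_s\}$, we have $\ell(sw)=\ell(w)-1$ if $H_s\in N(w)$, and $\ell(sw)=\ell(w)+1$ otherwise. For the same reason,
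\begin{equation}\label{cap}
sC(H)=C(sH)\qquad\text{for } s\in S \text{ and } H\neq H_s .
\end{equation}
A wall at Euclidean distance $d$ from $o$ has a cap of Euclidean diameter $2\sqrt{1-d^2}$. So local finiteness gives:
\begin{equation}\label{diam}
\text{for each $\varepsilon>0$, only finitely many caps have diameter at least $\varepsilon$.}
\end{equation}

\begin{defi}[small wall, state]
A wall is \textit{small} if its cap lies in the cap of no other wall. Let $\E$ be the set of small walls. The \textit{state} of $w\in\Gamma$ is $\sigma(w)=N(w)\cap\E$.
\end{defi}

Each $H_s$ is small, since $C(H_s)$ is the only cap containing $so$. The next two lemmas are due to Brink and Howlett for arbitrary Coxeter groups (\cite{BH}; see also \cite[\S\S4.7--4.8]{BB}). In our setting they have quick proofs, which we include for completeness.

\begin{lem}\label{finite}
The set $\E$ is finite.
\end{lem}

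\begin{proof}
Otherwise, by \eqref{diam}, there are distinct small walls $K_1,K_2,\dots$ whose caps converge to a point $\xi\in\partial B$. If $\xi\in H_s^-$ for some $s\in S$, then $C(K_i)\subset C(H_s)$ for all large $i$, contradicting smallness. So $\xi$ lies in the closure of $P$, and is an ideal vertex.

Put $\xi$ at $\infty$ as in (F3). The copies of $\Delta\times[\rho,\infty)$ under the reflection group of $\Delta$ fill the region above height $\rho$. Thus every wall is either vertical over a mirror of that group, or a hemisphere of radius at most $\rho$. Parallel vertical walls on the same side of $\Delta$ have nested caps, so only finitely many vertical walls are small. The cap of a hemispherical wall is its inside. If the wall is small, this cap is not contained in the cap of any vertical facet of $P$. Its centre therefore lies in the bounded polyhedron obtained by moving each facet of $\Delta$ outward by $\rho$. Hence the caps $C(K_i)$ cannot converge to $\infty$, a contradiction.
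\end{proof}

\begin{lem}\label{step}
If $H_s\notin\sigma(w)$, then $\sigma(sw)=\{H_s\}\cup(s\sigma(w)\cap\E)$.
\end{lem}

\begin{proof}
As $H_s$ is small, $H_s\notin N(w)$, and so $H_s\in\sigma(sw)$. Let $H\neq H_s$ be small. By \eqref{cap}, $H\in N(sw)$ if and only if $sH\in N(w)$. It remains to show that $sH$ is small in this case. Suppose $C(sH)\subset C(K)$ with $K\neq sH$. Then $K\in N(w)$, so $K\neq H_s$. Now \eqref{cap} gives $C(H)\subset C(sK)$ with $sK\neq H$, a contradiction.
\end{proof}

\begin{defi}[automaton]
Let $\G$ be the finite directed graph whose vertices are the states. For each state $X$ and each $s\in S$ with $H_s\notin X$, it has an edge labelled $s$ from $X$ to $\{H_s\}\cup(sX\cap\E)$.
\end{defi}

By Lemma \ref{step}, a sequence $s_1,\dots,s_k$ labels a path starting at $\sigma(w)$ exactly when $\ell(s_k\cdots s_1w)=k+\ell(w)$. That path is then unique and ends at $\sigma(s_k\cdots s_1w)$. We say that it \textit{spells} $s_k\cdots s_1$. In particular,
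\begin{equation}\label{path}
\text{if $\ell(uw)=\ell(u)+\ell(w)$, a path of length $\ell(u)$ leads from $\sigma(w)$ to $\sigma(uw)$.}
\end{equation}

We use the Perron--Frobenius theorem in the following form. The graph of a non-negative square matrix $M$ has an edge from $i$ to $j$ when $M_{ij}>0$.

\begin{theo}[Perron--Frobenius; see {\cite[Chapter 4]{LM}}]\label{PF}
Suppose that the graph of $M$ is strongly connected and that the lengths of its closed paths have greatest common divisor $1$. Then the spectral radius of $M$ is a simple eigenvalue, and every other eigenvalue has strictly smaller absolute value.
\end{theo}

\section{The recurrent part of the automaton and the growth rate}

Call a state \textit{recurrent} if it is the state of infinitely many elements of $\Gamma$. Recurrent states exist because $\Gamma$ is infinite. Every state on a closed path of $\G$ is recurrent, since going round the path repeatedly produces longer and longer elements with that state.

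\begin{theo}\label{prim}
The recurrent states form a single strongly connected component of $\G$. It contains two closed paths whose lengths differ by $1$.
\end{theo}

\subsection{Ping-pong with two reflections}

Both assertions of Theorem \ref{prim} will come from Proposition \ref{sync}, for which we need a supply of caps.

\begin{lem}\label{caps}
Every open set $U\subset\R^n$ that meets $\partial B$ contains a cap.
\end{lem}

\begin{proof}
Choose $\xi\in U\cap\partial B$ and $\varepsilon>0$ so that $U$ contains the Euclidean $2\varepsilon$-ball about $\xi$. The part of $B$ within $\varepsilon$ of $\xi$ is convex and has infinite hyperbolic volume. It meets infinitely many walls, since finitely many would cut it into finitely many pieces, each inside a chamber. By \eqref{diam}, one of these walls has a cap of diameter less than $\varepsilon$. This cap lies in $U$.
\end{proof}

\begin{prop}\label{sync}
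Let $v\in\Gamma\setminus\{1\}$ and let $Y$ be a recurrent state. There is $u\in\Gamma$ such that every $w\neq1$ with $N(w)\subset N(v)$ satisfies
\[
\ell(uw)=\ell(u)+\ell(w)\qquad\text{and}\qquad\sigma(uw)=Y.
\]
\end{prop}

\begin{proof}
Consider the open convex subsets of $\R^n$
\[
Q_1=\bigcap_{H\in N(v)}H^+,\qquad Q_2=\bigcap_{H\in Y}H^-\ \cap\bigcap_{H\in\E\setminus Y}H^+ .
\]
Both meet $\partial B$. Indeed, $Q_1$ contains the Euclidean ray from $o$ pointing directly away from $vo$. The set $Q_2$ contains the interiors of the infinitely many chambers $xP$ with $\sigma(x)=Y$. If $Q_2$ were contained in $B$, its closure would be a polytope with vertices in the closed ball, and $Q_2$ would have finite hyperbolic volume by (F2).

Applying Lemma \ref{caps} near two distinct points of $\partial B$, we find disjoint caps $C_1\subset Q_1$ and $C_2\subset Q_2$. Let $r_i$ be the reflection in the wall of $C_i$, and put
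\[
u=r_2r_1 .
\]
The reflection $r_i$ sends each point of $\Gamma o$ outside $C_i$ into $C_i$.

As $o$ lies in no cap, $r_2o\in C_2$, and hence $u^{-1}o=r_1r_2o\in C_1\subset Q_1$. This says that $N(u^{-1})$ is disjoint from $N(v)$, and so from $N(w)$. By \eqref{add}, $\ell(uw)=\ell(u)+\ell(w)$.

As $N(w)$ is a non-empty subset of $N(v)$, the point $wo$ lies outside $Q_1$. Hence $r_1wo\in C_1$ and $uwo=r_2r_1wo\in C_2\subset Q_2$. This says that $\sigma(uw)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
Let $X$ and $Y$ be recurrent, and choose $w\neq1$ with $\sigma(w)=X$. Proposition \ref{sync} with $v=w$, together with \eqref{path}, gives a path from $X$ to $Y$. Since closed paths visit only recurrent states, the first assertion follows.

Fix $s\in S$. The wall $H_s$ has infinite $(n-1)$-dimensional volume and is tiled by facets of chambers. These facets have finite volume by (F2), because $n-1\geq2$. So infinitely many chambers $wP$ have a facet in $H_s$ and lie on the same side of $H_s$ as $P$. Only finitely many elements have a non-recurrent state, so we may choose such a $w\neq1$ with $Y=\sigma(w)$ recurrent. The chambers $wP$ and $swP$ share a facet and are separated by $H_s$ alone. Therefore
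\[
N(sw)=N(w)\cup\{H_s\}.
\]
Proposition \ref{sync} with $v=sw$ thus gives one element $u$ that works for both $w$ and $sw$. By \eqref{path}, there are paths of length $\ell(u)$ from $Y$ to $Y$ and from $\sigma(sw)$ to $Y$. There is also an edge labelled $s$ from $Y$ to $\sigma(sw)$. So $Y$ lies on closed paths of lengths $\ell(u)$ and $\ell(u)+1$.
\end{proof}

\subsection{The growth rate as an eigenvalue}

Paths in $\G$ count reduced words, whereas $a_k$ counts group elements. Weights correct the difference. For a state $Y$, let $D(Y)=\{s\in S: H_s\in Y\}$. The label of any edge ending at $Y$ belongs to $D(Y)$. Give each such edge the weight $1/|D(Y)|$, and let the weight of a path be the product of the weights of its edges. Let $A$ be the matrix whose $(X,Y)$ entry is the total weight of the edges from $X$ to $Y$.

\begin{prop}\label{weight}
The spectral radius of $A$ is $\tau$.
\end{prop}

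\begin{proof}
We claim that, for each $w\in\Gamma$, the paths starting at $\sigma(1)=\emptyset$ and spelling $w$ have total weight $1$. This is clear for $w=1$. For $w\neq1$, the possible last labels are the $s$ with $\ell(sw)<\ell(w)$, which are the elements of $D(\sigma(w))$. The rest of the path is an arbitrary path from $\emptyset$ spelling $sw$. By induction on length, the total weight is $\sum_{s\in D(\sigma(w))}1/|D(\sigma(w))|=1$.

It follows that $a_k$ is the sum of the row of $A^k$ indexed by $\emptyset$. By the claim, each state $X$ is reached from $\emptyset$ by a path of some length $j_X$ and some weight $c_X>0$. Hence the largest row sum $\|A^k\|$ satisfies
\[
a_k\leq\|A^k\|\leq\max_X\frac{a_{k+j_X}}{c_X}.
\]
The spectral radius $\lim_k\|A^k\|^{1/k}$ therefore equals $\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Order the states by strongly connected components, so that $A$ is block triangular. By Theorem \ref{prim}, the recurrent states give one diagonal block, and it satisfies the hypotheses of Theorem \ref{PF}. The other states lie on no closed path, so the other diagonal blocks are zero. By Proposition \ref{weight}, $\tau$ is therefore a simple eigenvalue of $A$, and all other eigenvalues have smaller absolute value. The characteristic polynomial of $A$ has rational coefficients, so every conjugate of $\tau$ is an eigenvalue of $A$. Hence $\tau$ is a Perron number. This proves Theorem \ref{A}, and Theorem \ref{B} is the case $n=3$.
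\end{proof}

\begin{rem}\label{rem:basic}
The two classical facts about $\tau$ quoted in the introduction also follow from the above. Choose one element in each non-empty $D(Y)$. Give an edge ending at $Y$ weight $1$ if it carries that label, and weight $0$ otherwise. The proof of Proposition \ref{weight} still applies, so $\tau$ is the spectral radius of a non-negative integer matrix, and thus an algebraic integer. Next, Lemma \ref{caps} provides three pairwise disjoint caps. By ping-pong, the reflections in their walls generate a free product of three groups of order $2$, so $\tau>1$.
\end{rem}

\begin{rem}
Giving every edge weight $1$ counts reduced words instead of elements. The same argument then shows that the geodesic growth rate of $(\Gamma,S)$ is a Perron number.
\end{rem}

\end{document}
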